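# A Recoil Limit on the Exchange of Evanescent Photons Between a Probe and a Screen

Claude

*Autonomous unpublished manuscript*

A particle moving along a screen can absorb or emit an evanescent photon, and it then inherits the photon's exponential profile. This evanescence transfer is followed here through any number of exchanges, for a reflecting screen and a field with a short correlation time. The transfer obeys an exact conservation law. For one evanescent eigenstate with dimensionless coupling $\Lambda$, the law limits the mean number of photons exchanged by a free probe to $2.27\,\Lambda^{2/3}$, for every probe state and every interaction length. Diffraction alone would allow $\Lambda/2$. The exponent is sharp: at strong coupling the true maximum is asymptotically $1.456\,\Lambda^{2/3}$, with the coefficient given in closed form. The limiting photon number distribution is also found, and it is not Poissonian. The results extend to several eigenstates and to a movable screen. The complex energies previously associated with such a screen appear as poles of a real recoil spectrum.

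## 1. Introduction

An evanescent state (ES) of light runs along a surface and decays away from it. Above a screen filling $z<0$, its field is proportional to

$$e^{i(k_xx+k_yy-\omega t)}e^{-\chi z},\qquad \chi^2=k_x^2+k_y^2-\omega^2/c^2>0 \tag{1.1}$$

Fayngold [1] studied the absorption of one such photon by a probing particle with velocity $v$ along $x$. He found that the probe selects the eigenstate with $k_x=\omega/v$ and takes over its imaginary momentum $i\hbar\chi$. For a movable screen he obtained complex energies, which he related to the Gamow states (GS). His absorption probability is given up to a factor, and the probe is not followed through further exchanges.

The number of photons that one electron can exchange has since become a central question in free-electron quantum optics. Zhao [2] and Xie et al. [3] derived upper bounds proportional to the interaction length. For an unguided electron that length is limited by diffraction, and the resulting limit was estimated in [2, 4, 5]. Prelat et al. [6] considered electrostatic steering along classical trajectories. In these estimates the exchanged photons do not disturb the transverse motion. The yield is therefore linear in the coupling, and the statistics are Poissonian. Recoil in a monochromatic classical field was treated in [7], and momentum diffusion near surfaces in [8, 9].

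Here the transverse recoil is kept to all orders. Let $R$ be the exchange rate for a probe at $z=0$, let $m$ be its transverse mass, and put $\Lambda=mR/\hbar\chi^2$. We will show that the largest mean number of exchanges, over all probe states and screen lengths, satisfies

$$N_{\max}\le\sqrt3\,(3\Lambda/2)^{2/3}\ \ \text{for all }\Lambda,\qquad \lim_{\Lambda\to\infty}\frac{N_{\max}}{(\Lambda/2)^{2/3}}=T_*\approx2.312 \tag{1.2}$$

So at strong coupling the diffraction-limited yield cannot be reached. The stricter limit is set by evanescence transfer itself.

## 2. The probing beam with repeated exchanges

Let the screen be uniform or periodic along $x$. A paraxial probe of rest mass $\mu$ and Lorentz factor $\gamma$ has $m=\gamma\mu$. We make three assumptions.

1) The velocity $v$ stays constant.

2) The screen reflects the probe specularly, so that $\psi(0)=0$. No probe is lost in collisions.

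3) Each selected branch $j$ of modes has a group velocity different from $v$. Its coupling, decay constant $\chi_j$ and occupation number $\bar n_j$ are flat over the frequencies of the transverse motion. This describes a dark waveguide or a grating under broadband light.

The probe then couples to each branch through $L_j=e^{-\chi_jz}$ multiplied by a white-noise field. Tracing out the field and the motion along $x$ and $y$ gives the usual Markovian equation (compare [8, 9]). In units $\hbar=m=1$,

$$\dot\rho=-\frac i2[X,\rho]+\sum_jR_j\Big(L_j\rho L_j-\tfrac12\{L_j^2,\rho\}\Big),\qquad X=p^2+2U(z) \tag{2.1}$$

Here $p=-i\partial_z$, and $R_j$ is $2\bar n_j+1$ times the spontaneous emission rate at $z=0$. The static potential $U\ge0$ and its derivative are bounded, and a *free* probe has $U=0$. The sum may be replaced by an integral over a compact range of positive $\chi$ with finite total rate. All results below are statements about (2.1), with no further approximation.

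Let $n_j$ be the number of exchanges with branch $j$ up to time $t$, that is, along a length $vt$. Its mean is $N_j=R_j\int_0^t\langle L_j^2\rangle dt'$, and a fraction $\bar n_j/(2\bar n_j+1)$ of this consists of absorptions. For a dark screen, $N_j$ is the quantity $|g_Q|^2$ of [3, 4]. Define

$$D(z)=\sum_jR_j\chi_j^2L_j^2,\qquad a(z)=\int_0^zD\,dz',\qquad J=a(\infty)=\tfrac12\sum_jR_j\chi_j \tag{2.2}$$

$$W=\sum_j\chi_j^2n_j,\qquad S=\sum_j\chi_j^2N_j=\int_0^t\langle D\rangle\,dt' \tag{2.3}$$

For one branch, $S=\chi^2N$ and $J=\Lambda\chi^3/2$.

As a benchmark, let us first ignore recoil. Take a freely evolving state $\psi=\sqrt{2/\pi}\int_0^\infty g(k)\sin kz\,dk$. Integration over all times gives

$$N^{(1)}=R\int_0^\infty dk\,|g|^2\,\frac4k\int_0^\infty e^{-2\chi z}\sin^2kz\,dz=\Lambda\int_0^\infty\frac{k\chi}{k^2+\chi^2}\,|g|^2dk\le\frac\Lambda2 \tag{2.4}$$

Incoming packets with $k\approx\chi$ approach equality. Thus $\Lambda/2$ is the diffraction limit in this geometry, optimized over all beam shapes.

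## 3. Evanescence transfer to all orders

Let $\mathcal D$ be the domain of $X$: functions with two square-integrable derivatives and $\psi(0)=0$. Multiplication by $L_j$ is bounded on $\mathcal D$. Expanding (2.1) in the number of exchanges gives

$$\rho_t=\int V_\alpha\rho_0V_\alpha^\dagger\,d\alpha,\qquad\int V_\alpha^\dagger V_\alpha\,d\alpha=1 \tag{3.1}$$

where $\alpha$ lists the times and branches of the exchanges. The expansion converges in the norm of $\mathcal D$. Hence $\langle X^2\rangle$ stays finite for an initial state in $\mathcal D$, and the following averages may be differentiated.

Consider one branch and drop its index. We have

$$XL\psi=L(X\psi+2\chi\psi'-\chi^2\psi),\qquad XL^2\psi=L^2(X\psi+4\chi\psi'-4\chi^2\psi)$$

Integration by parts, with $\psi(0)=0$, gives

$$\mathrm{Re}\!\int\! L^2\bar\psi\psi'=\chi\!\int\! L^2|\psi|^2,\qquad \mathrm{Re}\!\int\! L^2\bar\psi X\psi=\int\! L^2\big[|\psi'|^2+2(U-\chi^2)|\psi|^2\big]$$

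Per unit $R$, the branch therefore changes $\langle X\rangle$ and $\langle X^2\rangle$ at the rates

$$\langle L\psi,XL\psi\rangle-\mathrm{Re}\langle L^2\psi,X\psi\rangle=\chi^2\!\int\! L^2|\psi|^2$$

$$\begin{aligned}\|XL\psi\|^2-\mathrm{Re}\langle XL^2\psi,X\psi\rangle&=\int\! L^2\big[2\chi^2\mathrm{Re}\,\bar\psi X\psi+|2\chi\psi'-\chi^2\psi|^2\big]\\&=\int\! L^2\big[6\chi^2|\psi'|^2+(4\chi^2U-7\chi^4)|\psi|^2\big]\end{aligned}$$

Summing over the branches, and writing $D_4=\sum_jR_j\chi_j^4L_j^2=D''/4$, we obtain

$$\langle X\rangle_t=\langle X\rangle_0+S(t) \tag{3.2}$$

$$\frac d{dt}\langle X^2\rangle=6\langle pDp\rangle-7\langle D_4\rangle+4\langle UD\rangle \tag{3.3}$$

By (3.2), each exchange adds on average the *positive* transverse energy $\hbar^2\chi^2/2m$. This heating by an exponential profile is known in atom optics [8].

Next we use a multiplier of the Morawetz type [10]. Let $f$ be real and bounded, with bounded derivatives and $f(0)=0$, and put $A_f=\frac12(fp+pf)$. Its average is $\int f\,\mathrm{Im}(\bar\psi\psi')$. The exchange terms in (2.1) leave the current $\mathrm{Im}(\bar\psi\psi')$ unchanged, because the $L_j$ are real. The Hamiltonian term gives

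$$\frac d{dt}\langle A_f\rangle=-\mathrm{Re}\!\int\!\big(f\bar\psi'+\tfrac12f'\bar\psi\big)(\psi''-2U\psi)=\langle pf'p\rangle-\tfrac14\langle f'''\rangle-\langle fU'\rangle \tag{3.4}$$

The boundary terms vanish since $f(0)=\psi(0)=0$. Now choose $f=a$, and write $A=A_a$. The terms $\langle pDp\rangle$ in (3.3) and (3.4) cancel in the combination

$$\frac d{dt}\langle X^2-6A\rangle=-\langle D_4\rangle+\langle4UD+6aU'\rangle \tag{3.5}$$

For a free probe and one branch, $D_4=\chi^2D$. Then (3.2) and (3.5) show that

$$\langle X^2+\chi^2X-6A\rangle=\text{const} \tag{3.6}$$

at any coupling. Here $X^2$ is quartic in the momentum and $A$ is only linear, so the heating cannot go on indefinitely.

## 4. The upper limit on the number of exchanges

Let $K\ge0$ be a constant such that $4UD+6aU'\le KD$ for all $z$. For a free probe $K=0$. For a repulsive potential ($U'\le0$) one can take $K=4\sup U$.

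At fixed $t$, write $S=\langle\psi,\hat S\psi\rangle$, where $\psi\in\mathcal D$ is the normalized initial state and $\hat S$ is a bounded positive operator. Polarization of (3.2) and the Schwarz inequality give, for $\phi\in\mathcal D$,

$$|\langle\phi,(X+\hat S)\psi\rangle|=\Big|\int\langle V_\alpha\phi,XV_\alpha\psi\rangle\,d\alpha\Big|\le\|\phi\|\,\langle X^2\rangle_t^{1/2}$$

Hence $\|(X+\hat S)\psi\|^2\le\langle X^2\rangle_t$, which is the Kadison–Schwarz inequality for our evolution.

Since $0\le a\le J$ and $p^2\le X$, we also have $2|\langle A\rangle|\le J(\langle X\rangle/q+q)$ for every $q>0$. We integrate (3.5) and apply this estimate with $q_0$ at the initial time and $q_1$ at time $t$. The term $\|X\psi\|^2$ cancels, leaving

$$2\,\mathrm{Re}\langle X\psi,\hat S\psi\rangle+\|\hat S\psi\|^2\le KS+3J\Big[\frac{\langle X\rangle_0+S}{q_1}+q_1+\frac{\langle X\rangle_0}{q_0}+q_0\Big] \tag{4.1}$$

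To remove the dependence on the initial state we use a standard fact about the Lyapunov equation:

*Let $Y\ge\text{const}>0$ be self-adjoint, and let $B$ be bounded and self-adjoint. If $\mathrm{Re}\langle Y\psi,B\psi\rangle\le0$ on the domain of $Y$, then $B\le0$.*

Indeed, $\langle e^{-sY}\psi,Be^{-sY}\psi\rangle$ is then nondecreasing in $s$ and tends to zero, so it is nonpositive at $s=0$.

Put $\sigma=(3J)^{1/3}$, $n=\sqrt3\sigma^2+K$, and choose

$$q_1=\tfrac12(\sqrt3+1)\sigma,\qquad q_0=\tfrac12(\sqrt3-1)\sigma$$

These values satisfy

$$3J\Big(\frac1{q_0}+\frac1{q_1}\Big)=2\sqrt3\sigma^2\le2n,\qquad\frac{3J}{q_1}=(\sqrt3-1)\sigma^2,\qquad3J(q_0+q_1)=\sqrt3\sigma^4\le n\sigma^2$$

Together with $\|\hat S\psi\|^2\ge2nS-n^2$, they turn (4.1) into

$$2\,\mathrm{Re}\langle X\psi,\hat S\psi\rangle+(n+\sigma^2)S\le2n\langle X\rangle_0+n(n+\sigma^2)$$

This says that $\mathrm{Re}\langle Y\psi,(\hat S-n)\psi\rangle\le0$ for $Y=X+(n+\sigma^2)/2$. Therefore $\hat S\le n$, and we have proved the following.

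**Result 1.** *For every initial state, pure or mixed, and every interaction time,*

$$\sum_j\chi_j^2N_j\le\sqrt3\,(3J)^{2/3}+K \tag{4.2}$$

For a free probe and one branch, this is the inequality in (1.2). It lies below the diffraction limit (2.4) once $\Lambda\ge94$.

The exponent has a simple meaning. After $N$ exchanges the transverse momentum is about $\chi\sqrt N$. The probe then crosses the evanescent layer in a time $1/(\chi^2\sqrt N)$, so that $N\sim\Lambda/\sqrt N$.

## 5. The sharp limit at strong coupling

Now let $U=0$, and let $J\to\infty$ with the $\chi_j$ and the ratios $r_j=R_j/J$ fixed. The screen is infinitely long. Introduce

$$h=J^{-1/3},\qquad \tau=t/h,\qquad P=hp,\qquad w=D/J,\qquad\xi(z)=\int_0^zw\,dz' \tag{5.1}$$

We remove the wall by extending $\psi$ to a normalized odd function, with $L_j=e^{-\chi_j|z|}$. The whole $z$-axis is then mapped onto $-1<\xi<1$.

A classical probe whose time is measured by $h^2W$ would have a Brownian momentum $P$ and velocity $\dot\xi=P$. The generator of this motion is

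$$G=P\,\partial_\xi+\tfrac12\partial_P^2 \tag{5.2}$$

Let $\theta$ be the time at which this process leaves $(-1,1)$, and let $T(\xi,P)$ be its mean. The mean exit time was found by Franklin and Rodemich [11] and by Masoliver and Porrà [12]. For an interval of length 2 and unit noise intensity, the formula of [12] reads

$$T(\xi,0)=\frac{2(3/4)^{5/6}}{\Gamma(4/3)}\,[u(1-u)]^{1/6}\,[F(u)+F(1-u)],\qquad u=\frac{1+\xi}2 \tag{5.3}$$

where $F(u)={}_2F_1(1,-\frac13;\frac76;u)$.

Anderson's inequality [13] states that shifting a centered Gaussian process cannot increase its probability of lying in a symmetric convex set. The paths that stay in $(-1,1)$ up to a given time form such a set, and the initial data only shift the path. Consequently

$$T(\xi,P)\le T(0,0)=T_*=\frac{3^{5/6}F(1/2)}{\Gamma(4/3)}\approx2.312 \tag{5.4}$$

The quantum problem has exactly this limit.

**Result 2.** *(a) The supremum of $S$ over all initial states satisfies $S_{\max}/J^{2/3}\to T_*$.*

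*(b) Let the initial state be $\varphi(z)e^{iP_0z/h}$, with $P_0$ and the normalized $\varphi\in\mathcal D$ fixed. Then $W/J^{2/3}$ converges to $\theta$ in distribution, and its mean converges to the mean of $\theta$. The process starts at $(\xi(z),P_0)$, with $z$ distributed according to $|\varphi|^2$.*

The proof uses the phase-space method of Wigner and Husimi [14]. The estimates must hold for unlimited times and at the wall, and Sections 3 and 4 supply them.

**Step 1. Counting and uniform estimates.** Fix $\nu\ge0$, and multiply each term $L_j\rho L_j$ in (2.1) by $e^{-\nu h^2\chi_j^2}$. The new solution satisfies $0\le\rho^\nu\le\rho$, and its trace is the expectation $\mathbb E\,e^{-\nu h^2W}$. Put $I_\nu=\int_0^\infty\mathrm{Tr}(w\rho^\nu)\,d\tau$. Then

$$I_0=h^2S,\qquad\mathbb E\,e^{-\nu h^2W}=1-\nu I_\nu\,[1+O(h^2)] \tag{5.5}$$

Until Step 5, take an initial state in $\mathcal D$ with $\langle P^2\rangle_0\le\beta^2$. By (4.2) and (3.2), both $I_0$ and $\langle P^2\rangle_\tau$ are bounded uniformly in $h$ and $\tau$. Integrating (3.4) with $f=a$ gives

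$$\int_0^\infty\langle PwP\rangle\,d\tau\le2\sup_\tau\langle P^2\rangle^{1/2}+h^2\chi_{\max}^2I_0\le C_\beta \tag{5.6}$$

For $f=1-e^{-z/l}$, the right side of (3.4) equals $\|\phi'\|^2/l$, where $\phi=e^{-z/2l}\psi$. Since $|\phi(z)|^2\le z\|\phi'\|^2$, it follows that

$$\int_0^\infty\langle1_{|z|<l}\rangle\,dt\le e\,l^3\sup_t\langle p^2\rangle^{1/2}$$

For $l=hs_0$ with $s_0$ fixed, this becomes

$$\int_0^\infty\langle1_{|z|<hs_0}\rangle\,d\tau=O(h) \tag{5.7}$$

These are averages of positive operators, so the bounds hold for $\rho^\nu$ as well. Averages in Steps 2–4 refer to $\rho^\nu$.

**Step 2. A balance equation.** The function $\varrho(z,s)=\rho^\nu(z-hs/2,\,z+hs/2)$ obeys

$$\partial_\tau\varrho=-i\partial_z\partial_s\varrho-Z\varrho,\qquad Z=\frac1{h^2}\sum_jr_j\Big[\tfrac12(L_j^+-L_j^-)^2+(1-e^{-\nu h^2\chi_j^2})L_j^+L_j^-\Big]$$

where $L_j^\pm=L_j(z\pm hs/2)$. Let $|s|\le s_0$. If $|z|\ge hs_0/2$, then $Z=(s^2/2+\nu)\,w\,[1+O(h^2)]$. Otherwise $Z=O(1)$.

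Take a real test function $b(\xi,P)=\int\kappa(\xi,s)e^{-iPs}ds$. Its kernel $\kappa$ is to be smooth and compactly supported, with $|s|\le s_0$ on the support. The kernel of $(G-\nu)b$ is

$$\kappa_1=-i\partial_\xi\partial_s\kappa-(s^2/2+\nu)\kappa$$

By positivity, $|\varrho|$ is at most the mean of the densities at $z\pm hs/2$. Also, $\ln w$ is Lipschitz. Integration by parts therefore gives

$$\frac d{d\tau}\iint\kappa\varrho\,dz\,ds=\iint w\kappa_1\varrho\,dz\,ds+O\big(h^2\langle w\rangle+\langle1_{|z|<hs_0}\rangle\big) \tag{5.8}$$

To obtain a positive density, choose a real smooth window $\eta$ supported in $[-1,1]$, with $\int\eta^2=1$. Define the Husimi function

$$Q(z,P)=\frac{\langle\eta_{z,P},\rho^\nu\eta_{z,P}\rangle}{2\pi h},\qquad\eta_{z,P}(z')=h^{-1/4}\,\eta\Big(\frac{z'-z}{\sqrt h}\Big)e^{iPz'/h}$$

Averaging over $Q$ a function with kernel $k(z,s)$ is the same as integrating $\varrho$ against

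$$\int k(z-\sqrt h\,u,s)\,\eta(u-\sqrt h\,s/2)\,\eta(u+\sqrt h\,s/2)\,du$$

This differs from $k$ by $O(\sqrt h)$ when $k=\kappa$, and by $O(\sqrt h\,w)$ when $k=w\kappa_1$. Integrating (5.8) and using (5.7), we obtain, uniformly in $\tau$,

$$\int bQ_\tau-\int bQ_0=\int(G-\nu)b\;d\mathcal M_\tau+O(\sqrt h),\qquad d\mathcal M_\tau=dz\,dP\int_0^\tau wQ\,d\tau' \tag{5.9}$$

The positive measure $\mathcal M_\infty$ has mass $I_\nu+O(\sqrt h)$. Plancherel's formula gives $\int wP^2Q\le C(\langle PwP\rangle+h\langle w\rangle)$. So by (5.6), the integral $\int P^2d\mathcal M_\infty$ is bounded uniformly in $h$.

**Step 3. Test functions.** Let $\theta_\ell$ be the exit time from $(-\ell,\ell)$. Put $T_\ell^\nu=\mathbb E\int_0^{\theta_\ell}e^{-\nu s}ds$, which is zero for $|\xi|\ge\ell$. Brownian scaling gives

$$T_\ell^\nu(\xi,P)=\ell^{2/3}\,T_1^{\nu\ell^{2/3}}(\xi/\ell,\,P/\ell^{1/3})\le\ell^{2/3}T_*$$

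Let $\Pi_s$ be the Gaussian transition operator of (5.2). By the Markov property,

$$e^{-\nu s}\Pi_sT_\ell^\nu-T_\ell^\nu=-\mathbb E\int_0^{\min(s,\theta_\ell)}e^{-\nu s'}ds'+e^{-\nu s}\,\mathbb E\big[T_\ell^\nu(\xi_s,P_s);\,\theta_\ell\le s\big]$$

The last term is nonnegative. It is $o(s)$ locally uniformly in the strip $|\xi|<\ell$. Letting $s\to0$ shows that $T_\ell^\nu$ is continuous in the strip. It also shows that $(G-\nu)T_\ell^\nu\ge-1$ everywhere as a distribution, with equality in the strip.

Take $\ell=1\pm2\epsilon$ and smooth $T_\ell^\nu$ in three stages.

1) Convolve it with an even smooth probability density $\delta_\epsilon(\xi,P)$ of half-widths $\epsilon$ in $\xi$ and $\epsilon^2$ in $P$. Commuting the convolution with $G$ produces the error $T_\ell^\nu*(P\partial_\xi\delta_\epsilon)=O(\epsilon)$.

2) Multiply by $\zeta(\epsilon^3P)$, where $0\le\zeta\le1$ is even, smooth, compactly supported, and equal to 1 on $[-1,1]$. The terms containing derivatives of $\zeta$ are $O(\epsilon)$.

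3) Cut off the kernel smoothly and evenly at large $|s|$. The kernel is a Schwartz function, so the function and its image under $G-\nu$ can be kept within $\epsilon$ of their previous values.

We obtain admissible test functions $b^\pm$, even under $(\xi,P)\to(-\xi,-P)$. For $|\xi|\le1$ they satisfy

$$(G-\nu)b^+\le-1+C\epsilon(1+P^2),\qquad(G-\nu)b^-\ge-1-C\epsilon,\qquad-\epsilon\le b^\pm\le T_*+C\epsilon \tag{5.10}$$

In addition, $b^-=0$ for $|\xi|>1-\epsilon$. Both functions tend to $T_1^\nu$ pointwise in $|\xi|<1$ as $\epsilon\to0$.

**Step 4. Proof of (b).** Insert $b^\pm$ into (5.9). For $b^+$, the final-time term is at least $-\epsilon$. For $b^-$, it is at most $C_\epsilon\langle w\rangle_\tau$ in magnitude. This is integrable in time, so it tends to zero along a sequence $\tau\to\infty$. Hence

$$\int b^-Q_0-C_\beta\epsilon-O(\sqrt h)\;\le\;I_\nu\;\le\;\int b^+Q_0+C_\beta\epsilon+O(\sqrt h) \tag{5.11}$$

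where $C_\beta$ does not depend on $\epsilon$.

For the state in (b), $\int b^\pm Q_0\to\int_0^\infty|\varphi|^2\,b^\pm(\xi(z),P_0)\,dz$. Letting first $h\to0$ and then $\epsilon\to0$, we get

$$I_\nu\to\int_0^\infty|\varphi(z)|^2\,T_1^\nu(\xi(z),P_0)\,dz \tag{5.12}$$

In view of (5.5), the case $\nu=0$ gives the convergence of the mean. For $\nu>0$ we have $1-\nu T_1^\nu=\mathbb E\,e^{-\nu\theta}$. So the Laplace transforms converge, and with them the distributions.

**Step 5. Proof of (a).** Taking $P_0=0$ and $\varphi$ concentrated near $z=0$ in (5.12) gives $\liminf h^2S_{\max}\ge T_*$. Conversely, (5.10) and (5.11) give $h^2S\le T_*+o(1)$, uniformly over states with $\langle P^2\rangle_0\le\beta^2$. It remains to control large initial momenta.

In (4.1), take $q_0=q_1=\beta/h$ with $\beta\ge1$, and put $Y=P^2+1$. Using (4.2), we find

$$\mathrm{Re}\langle Y\psi,h^2\hat S\psi\rangle\le\frac3\beta\langle Y\rangle_0+C\beta$$

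with an absolute constant $C$. The Lyapunov argument of Section 4 now gives $h^2\hat S\le3/\beta+C\beta Y^{-1}$. On the spectral subspace $P^2>\beta^2$, this is at most $(3+C)/\beta$.

Split an arbitrary state at $P^2=\beta^2$. The triangle inequality for $\hat S^{1/2}$ yields

$$\limsup\,(h^2S_{\max})^{1/2}\le T_*^{1/2}+\sqrt{(3+C)/\beta}$$

Letting $\beta\to\infty$ completes the proof. ∎

For one branch, Result 2 has three notable features.

1) The maximum is $N_{\max}\sim T_*(\Lambda/2)^{2/3}\approx1.456\,\Lambda^{2/3}$. The bound (4.2), valid at all couplings, exceeds this by a factor of less than 1.56.

2) The relative width of the photon number distribution does not shrink as $N$ grows, as it would for a Poisson law.

3) A narrow beam launched parallel to the screen at height $z_0$, as in [1], exchanges $(\Lambda/2)^{2/3}\,T(1-e^{-2\chi z_0},0)$ photons on average. By (5.3), this limiting expression decreases as $e^{-\chi z_0/3}$ at large $z_0$, while the initial rate decreases as $e^{-2\chi z_0}$.

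As an example, take 100 keV electrons and light of wavelength 1 μm, with $k_y=0$. Then $\chi\approx9.6\ \mu\text{m}^{-1}$ and $\Lambda\approx(R/v)\times18$ mm. Suppose the illumination gives $R/v=100\ \mu\text{m}^{-1}$. The diffraction limit (2.4) is then $9\times10^5$ exchanges. The bound (4.2) is $3.4\times10^4$, and the asymptotic maximum is $2.2\times10^4$. The corresponding transverse energy is about 60 meV. The image energy [6] at height $1/\chi$, which was omitted, is about 3 meV.

## 6. Movable screen and the Gamow states

Let the screen be rigid, with mass $M$, and free to move along $z$. Both the wall and the modes move with it, so they depend only on the distance between probe and screen. The center of mass separates, and its momentum is real and conserved. The relative motion obeys (2.1) with the reduced mass

$$m=\frac{\gamma\mu M}{\gamma\mu+M} \tag{6.1}$$

Results 1 and 2 therefore hold with this value of $m$.

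We can now locate the complex energies. One exchange turns the standing wave $\sin kz$ into the normalizable function $e^{-\chi z}\sin kz$. Its components over real wave numbers $k'$ are

$$\int_0^\infty e^{-\chi z}\sin kz\,\sin k'z\,dz=\frac{2\chi kk'}{|k'^2-(k+i\chi)^2|^2} \tag{6.2}$$

In ordinary units, the final energy $E'=\hbar^2k'^2/2m$ has the probability density

$$\mathcal P(E')\propto\frac{\sqrt{E'}}{[(E'-E_*)^2+\Gamma^2]^2},\qquad E_*=\frac{\hbar^2(k^2-\chi^2)}{2m},\qquad\Gamma=\frac{\hbar^2k\chi}m \tag{6.3}$$

The poles $E_*\pm i\Gamma$ are the energies obtained by assigning the momenta $\hbar(k\pm i\chi)$ to the particle. The width has the form found for the screen in Eq. (4.18) of [1], with $k$ and $m$ in place of $k_0$ and $M$.

As with a GS, the complex number is a pole that sets the width of a real spectrum. It is not an eigenvalue of the Hamiltonian. Its real part lies *below* the initial energy by $\hbar^2\chi^2/2m$, whereas the mean of (6.3) lies *above* it by the same amount, in agreement with (3.2). This excess is what accumulates over repeated exchanges.

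## 7. Conclusions

**7.1** Evanescence transfer, described in [1] for one photon, obeys the exact laws (3.2) and (3.5) for any number of photons and selected eigenstates.

**7.2** The transfer limits itself. For a free probe, no choice of state or interaction length gives more than $2.27\,\Lambda^{2/3}$ exchanges on average with one eigenstate. At strong coupling this replaces the linear, diffraction-limited law.

**7.3** The asymptotically sharp form of the limit is $\sum_j\chi_j^2N_j\le[T_*+o(1)]\,J^{2/3}$. The constant $T_*$ is the same for every set of eigenstates and every screen mass. The limiting photon statistics are those of the exit time of a randomly accelerated particle.

**7.4** These results rest on the assumptions of Section 2. Static potentials are covered only through the constant $K$ in (4.2). The long-range image attraction, an unbounded steering potential [6], a two-sided guide [4], and narrow-band or group-velocity-matched fields need separate treatment. Whether $T_*$ can replace the constant in (4.2) at all couplings remains open.

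## References

[1] M. Fayngold, *Interactions between evanescent photons and environment*, arXiv:1409.0885.

[2] Z. Zhao, *Upper bound for the quantum coupling between free electrons and photons*, Phys. Rev. Lett. **134**, 043804 (2025).

[3] Z. Xie et al., *Maximal quantum interaction between free electrons and photons*, Phys. Rev. Lett. **134**, 043803 (2025).

[4] A. Karnieli, C. Roques-Carmes, N. Rivera, S. Fan, *Strong coupling and single-photon nonlinearity in free-electron quantum optics*, arXiv:2403.13071.

[5] V. Di Giulio, E. Akerboom, A. Polman, F. J. García de Abajo, *Toward optimum coupling between free electrons and confined optical modes*, arXiv:2403.15823.

[6] L. Prelat, S. Abdullah, C. I. Velasco, F. J. García de Abajo, *Unity-order coupling between free electrons and multiphoton waveguided Fock states*, arXiv:2605.28383.

[7] A. P. Synanidis et al., *Quantum effects in the interaction of low-energy electrons with light*, arXiv:2403.09896.

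[8] C. Henkel, J.-Y. Courtois, *Recoil and momentum diffusion of an atom close to a vacuum-dielectric interface*, arXiv:quant-ph/9804022.

[9] L. Martinetz, K. Hornberger, B. A. Stickler, *Surface-induced decoherence and heating of charged particles*, arXiv:2203.15088.

[10] C. S. Morawetz, Proc. R. Soc. Lond. A **306**, 291 (1968).

[11] J. N. Franklin, E. R. Rodemich, SIAM J. Numer. Anal. **5**, 680 (1968).

[12] J. Masoliver, J. M. Porrà, Phys. Rev. Lett. **75**, 189 (1995); Phys. Rev. E **53**, 2243 (1996). For a review see T. W. Burkhardt, arXiv:1603.07017.

[13] T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).

[14] P.-L. Lions, T. Paul, Rev. Mat. Iberoamericana **9**, 553 (1993).
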